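\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=2.4cm]{geometry}
\renewcommand{\Im}{\mathop{\mathrm{Im}}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\eps}{\epsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\EE}{\mathbb E}
\newcommand{\cX}{\mathcal X}
\newcommand{\cU}{\mathcal U}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\sL}{\mathsf L}
\newcommand{\sN}{\mathsf N}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}
\begin{center}
{\bf Radiation of the Akhmediev breather in the split-step method\\
and the law of its numerical recurrence}
\vskip 10pt
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Akhmediev breather of the focusing Nonlinear Schr\"odinger (NLS) equation
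appears only once, but in a split-step Fourier computation it keeps coming
back. For one unstable mode, Grinevich and Santini found an empirical formula
for the recurrence time in terms of the time step $h$, modelled the output by
a genus 2 solution, and asked for an analytic explanation. We prove their
formula, give its constant in closed form, and obtain the times and positions
of the later appearances under an explicit non-degeneracy condition. At each
appearance the scheme makes the breather radiate waves of size $h^2$ into all
stable modes. Their energy is taken from the unstable mode, and this forces
the return. The stable gaps are therefore of the same order as the unstable
one, and successive emissions interfere, so the recurrence is not periodic.
Without fitted parameters, our formulas give $0.1196$ for the constant
measured between $0.119$ and $0.128$, and they reproduce the published
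consecutive recurrence times $13.73$, $13.49$, $13.97$. We also show that a
different law takes over when $h\to0$ with the Cauchy datum fixed.
\end{abstract}

\section{Introduction}

We consider the focusing NLS equation
\beq\label{NLS}
iu_t+u_{xx}+2|u|^2u=0,\qquad u(x+L,t)=u(x,t),\qquad \pi<L<2\pi ,
\eeq
a standard model of modulation instability and rogue waves. For these periods
the background $e^{2it}$ has exactly one unstable mode. We write $u=e^{2it}q$
and
\[
c=\cos\phi=\pi/L,\qquad s=\sin\phi>0,\qquad k=2c,\qquad \sigma=4sc .
\]
The unstable mode has wave number $k$ and growth rate $\sigma$. Its nonlinear
evolution is the Akhmediev breather \cite{AK}
\beq\label{AB}
Q_{\pm}(x,t)=\frac{\cosh(\sigma t+2i\phi)\pm s\cos kx}
{\cosh\sigma t\mp s\cos kx},\qquad Q=Q_+ ,
\eeq
where the two signs differ by a translation of $L/2$. It has a single maximum
in time, and
\beq\label{tails}
Q=e^{\pm2i\phi}\left(1+\sigma e^{-\sigma|t|}e^{\mp i\phi}\cos kx
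+O(e^{-2\sigma|t|})\right),\qquad t\to\pm\infty .
\eeq

Discretizations are known to destroy this homoclinic orbit \cite{AH,CEMS}.
Spurious returns, after times logarithmic in the numerical error, were
reported in \cite{Umeki}; see also \cite{SDKL}. Grinevich and Santini
\cite{GS} ran the Split-Step Fourier Method (SSFM) with $L=6$, the datum
$Q(x-x_0,-T)$ and the time step $h=1/(10N)$. For the first two appearance
times they found the empirical law
\beq\label{emp}
T_2-T_1\approx\frac2\sigma\log\frac{N^2}{0.125},
\eeq
with no shift of the maximum. Using their finite-gap theory \cite{GS1}, they
inferred that the scheme opens a vertical unstable gap of length proportional
to $h^2$. They discarded the stable gaps, modelled the output by an exactly
recurrent genus 2 solution, and left the derivation of (\ref{emp}) as an open
problem.

Since then, the instability of the breather within NLS has been established
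\cite{AFM,GS3}, and a perturbation theory for the unstable gap has been built
for loss and gain \cite{CGS}. As noted in \cite{CS}, where that theory is
extended to the Ablowitz--Ladik lattice, its leading term vanishes for
Hamiltonian perturbations of NLS. The SSFM is such a perturbation, of size
$h^2$, and (\ref{emp}) says that the squared gap is of size $h^4$: it is a
second order effect. Feng and Wu \cite{FW} study the growth in time of the
error of the symmetric SSFM, with a decaying tail of the breather as an
example (we have seen only excerpts of that preprint). We know of no
derivation of (\ref{emp}), and of no theory of the later appearances.

In this paper we supply both. Let $\sL^h=e^{ih\partial_x^2}$ and
$\sN^h(q)=qe^{2ih(|q|^2-1)}$. The three usual versions of the SSFM, with
their orders $p$, are
\[
{\rm (I)}\ \ \sN^{h/2}\sL^h\sN^{h/2},\ p=2;\qquad
{\rm (II)}\ \ \sL^{h/2}\sN^h\sL^{h/2},\ p=2;\qquad
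{\rm (III)}\ \ \sL^h\sN^h,\ p=1 .
\]
They are implemented on $N_x$ equidistant points, in exact arithmetic.

To state the result we attach to each stable mode $n\ge2$ the quantities
\[
k_n=nk,\quad \lambda_n=\sqrt{n^2c^2-1},\quad \omega_n=2k_n\lambda_n,\quad
\nu_n=\frac{\omega_n}\sigma,\quad \vartheta_n=\arctan\frac{\lambda_n}{ns},
\]
and the positive hypergeometric terms $e_m$, $m=n,n+2,\dots$, given by
\beq\label{em}
e_n=\frac{s^n}{2(n-1)!}\left|\Gamma\Big(\frac{n+i\nu_n}2\Big)\right|^2,\qquad
e_{m+2}=\frac{s^2(m^2+\nu_n^2)}{(m+2)^2-n^2}\,e_m .
\eeq
With $J_n=\sum_m e_m$ and $X_n=2/c^2+J_n^{-1}\sum_m me_m$, we set
\beq\label{Cn}
\begin{gathered}
\mathcal B_n=5(5X_n-n^2-4)-c^2(3n^2+8)(X_n-n^2),\\
C_n=\frac{4c^4}{45s^3}\,n^2(n^2-1)J_n\mathcal B_n,\qquad
C_*=\Big(\sum_{n\ge2}C_n^2\Big)^{1/2}.
\end{gathered}
\eeq
We shall see that the $C_n$ are positive and decay faster than any power of
$n$.

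The datum enters through one number. Let $\av{\cdot}$ be the mean over a
period, $\rho=|q|^2$, $K=\av{|q_x|^2}$ and $P=\frac13\av{\rho\rho_x^2}$. For
the schemes (I), (II), (III) respectively, put
\beq\label{E}
\frac{\sigma^4}2\,\cE=\quad h^2\Big(P-\frac{\ddot K}{12}\Big),\qquad
h^2\Big(P+\frac{\ddot K}{24}\Big),\qquad \frac h2\dot K ,
\eeq
evaluated at $Q(\cdot,-T)$. The dots are derivatives along the NLS flow.
Finally, let
\[
\eps=e^{-\sigma T},\qquad \mu=h^2+h^{p/2}\eps .
\]
Then $\cE=O(h^p\eps^2)=O(\mu^2)$.

\begin{theorem}
Fix $L\in(\pi,2\pi)$, an integer $j_0\ge1$ and $a>0$. Let $h$ be small
enough, $N_x\ge h^{-a}$ and $h^2\le\eps\le1$. Let $q$ be computed by one of
the schemes (I)--(III) from the datum $Q(x-x_0,-T)$. There are appearance
times $T_l$ and signs $\varsigma_l$, starting with $T_1=T+O(\mu^{1/6})$ and
$\varsigma_1=1$, with the following property. Define
\beq\label{Lambda}
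S_{n,j}=\sum_{l=1}^j\varsigma_l^n\,e^{i(\omega_nT_l-4l\vartheta_n)},\qquad
\Lambda_j=h^4\sum_{n\ge2}C_n^2|S_{n,j}|^2-\cE .
\eeq
If $j\le j_0$ and $|\Lambda_l|\ge a\mu^2$ for $1\le l\le j$, then appearance
number $j+1$ takes place, with
\beq\label{map}
T_{j+1}-T_j=\frac1\sigma\log\frac1{|\Lambda_j|}+O(\mu^{1/6}),\qquad
\varsigma_{j+1}=\varsigma_j\,\mathrm{sign}\,\Lambda_j .
\eeq
At every grid time $0\le t\le T_{j+1}+\frac4{5\sigma}\log\frac1\mu$,
uniformly in $x$,
\beq\label{profile}
q(x,t)=e^{4i(l-1)\phi}Q_{\varsigma_l}(x-x_0,t-T_l)+O(\mu^{1/2}),
\eeq
where $T_l$ is the one among $T_1,\dots,T_{j+1}$ nearest to $t$. At the grid
time nearest to $(T_j+T_{j+1})/2$, the unstable gap and each fixed stable gap
satisfy
\beq\label{gaps}
\begin{aligned}
(E_1-E_2)^2&=-\frac{\sigma^4}{4s^2}\Lambda_j+O(\mu^{13/6}),\\
(E_{2n-1}-E_{2n})^2&=-\frac{\sigma^4}{4\lambda_n^2}h^4C_n^2|S_{n,j}|^2
+O(\mu^{13/6}).
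\end{aligned}
\eeq
The constants depend only on $L,j_0,a$, and on $n$ in the last formula.
\end{theorem}

No upper bound on $hN_x^2$ is needed. The Theorem has three consequences for
the picture of \cite{GS}.

\vskip5pt\noindent
a) Since $|S_{n,1}|=1$, we have $\Lambda_1=C_*^2h^4-\cE$. Take a symmetric
scheme and let $\eps/h\to0$. The condition on $\Lambda_1$ then holds for any
$a<C_*^2$. Hence {\it the breather returns without shift, the unstable gap is
vertical to leading order, and}
\beq\label{law}
T_2-T_1=\frac2\sigma\log\frac1{C_*h^2}+o(1),\qquad
|E_1-E_2|=\frac{\sigma^2C_*}{2s}\,h^2\,(1+o(1)).
\eeq
This is (\ref{emp}), with its constant, for every $L\in(\pi,2\pi)$.

\vskip5pt\noindent
b) In the same regime, {\it the first appearance opens every stable gap at
order $h^2$, and the recurrence is not periodic, even as $h\to0$}. Indeed
$\Lambda_2/\Lambda_1=\Phi(T_2-T_1)+o(1)$, where
\[
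\Phi(t)=C_*^{-2}\sum_{n\ge2}C_n^2\big(2+2\cos(\omega_nt-4\vartheta_n)\big).
\]
This function is uniformly continuous and has mean value $2$. By (\ref{law}),
there is a sequence $h\to0$ along which $\Lambda_2/\Lambda_1\ge2+o(1)$, so
that $T_3-T_2\le T_2-T_1-\sigma^{-1}\log2+o(1)$. An exactly recurrent model
misses the third appearance by a time of order one.

\vskip5pt\noindent
c) If the datum is kept fixed, then $\cE=\cE_0h^p$. When $\cE_0\neq0$, this
term dominates every $\Lambda_j$ as $h\to0$. Then {\it all the recurrence
times equal $\sigma^{-1}\log(1/|\cE_0h^p|)+o(1)$, and the unstable gap is of
order $h^{p/2}$}. So the $h^2$ gap and the exact recurrence belong to
different regimes.

\vskip5pt
The mechanism has precedents. Return maps near a loop to a saddle-centre were
studied in \cite{Lerman,MHO}, and multi-pulse Melnikov theory in \cite{CKT}.
Maps with the structure (\ref{Lambda}), (\ref{map}), with one oscillator, were
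derived for models of solitary wave collisions in \cite{GH,Goodman}. The
matching of linear and nonlinear stages for NLS is that of \cite{GS2}, and the
link between recurrence and energy conservation was stressed in \cite{CAB}.
Our contribution is to identify this mechanism in the SSFM, to compute all the
emission amplitudes, and to prove the resulting map for the fully discrete
scheme.

\section{A short summary of known results}

Until Section \ref{grid}, $x$ is continuous, $x_0=0$, and we work with even
functions. The flows $\sL^h$ and $\sN^h$ preserve evenness. The norm of the
Sobolev space $H^r$ is denoted by $\|\cdot\|_r$.

The equation for $q$ is $\dot q=\cX_H(q)$, where
\[
H=K+V,\qquad V=-\av{(\rho-1)^2},\qquad \Omega(v,w)=2\av{\Im\bar vw},\qquad
\Omega(\cX_F,\cdot)=dF .
\]
The flows of $K$ and $V$ are $\sL^t$ and $\sN^t$, and both conserve
$\av\rho$. On the breather, $H=0$ and $\av\rho=1$.

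\medskip\noindent{\bf The background.}
For $q=1+v$ and $v=\sum_{n\ge0}(a_n+ib_n)\cos k_nx$, the linearized equation
$\dot v=\cL_0v$ reads $\dot a_n=k_n^2b_n$, $\dot b_n=(4-k_n^2)a_n$. Moreover
\beq\label{Hquad}
H(1+v)=-4a_0^2+\sum_{n\ge1}H^{(n)}+O(\|v\|_1^3),\qquad
H^{(n)}=\tfrac12\big[(k_n^2-4)a_n^2+k_n^2b_n^2\big].
\eeq
Write $a_1+ib_1=Ae^{i\phi}+Be^{-i\phi}$ with $A,B$ real. Then
$\dot A=\sigma A$ and $\dot B=-\sigma B$. For $n\ge2$, let $\xi_n^0(t)$ be the
solution of the complexified linear equation with
$(a_n,b_n)=\frac12(1,i\omega_n/k_n^2)e^{i\omega_nt}$. Its density variation is
$e^{i\omega_nt}\cos k_nx$. We extend $\Omega$ and all differentials complex
linearly. The amplitude $z_n=\Omega(v,\xi_n^0(t))$ is constant under the
linear flow, and
\beq\label{Hn}
H^{(1)}=-\tfrac12\sigma^2AB,\qquad H^{(n)}=2k_n^2|z_n|^2\quad(n\ge2).
\eeq

\noindent{\bf The gaps.}
The Zakharov--Shabat operator of the background has double periodic or
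antiperiodic eigenvalues at $\lambda_1=is$ and at $\lambda_n$, $n\geq2$. The
perturbation $v$ splits $\lambda_n$ into $E_{2n-1},E_{2n}$, and the squared
difference is analytic in $v\in L^\infty$. By \cite{GS1}, its quadratic part
is $\alpha_n\beta_n/\lambda_n^2$, where
\[
\alpha_n=\bar v_n-(nc+\lambda_n)^2v_{-n},\qquad
\beta_n=\bar v_{-n}-(nc-\lambda_n)^2v_n ,
\]
and $v_{\pm n}$ are the Fourier coefficients of $v$. For even $v$ this becomes
\beq\label{gapH}
(E_{2n-1}-E_{2n})^2=-\frac{H^{(n)}}{2\lambda_n^2}+O(\|v\|_1^3),\qquad n\ge1 .
\eeq

\noindent{\bf The modified Hamiltonian.}
Let $\cD_F$ be the derivative along $\cX_F$. Consider a symmetric splitting
with outer Hamiltonian $F$ and inner Hamiltonian $G$. By the symmetric
Baker--Campbell--Hausdorff formula \cite[Chapters III and IX]{HLW}, its Taylor
expansion in $h$ agrees up to $O(h^7)$ with that of the time $h$ flow of
\[
\tilde H=H+h^2H_2+h^4H_4,\qquad
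H_2=\tfrac1{12}\cD_G^2F-\tfrac1{24}\cD_F^2G .
\]
Here $H_4$ is a combination of iterated Poisson brackets of $F$ and $G$. In
our case this is an identity between differential polynomials, and each Taylor
remainder is bounded in $H^r$ in terms of a higher Sobolev norm.

We have $K(\sN^tq)=\av{|q_x+2it\rho_xq|^2}$, so $\cD_V^2K=24P$. Also
$\dot K=\cD_VK=-\cD_KV$, so $\ddot K=24P-\cD_K^2V$. Therefore
\beq\label{H2}
H_2=P-\ddot K/12\ \ \mbox{for (I)},\qquad H_2=P+\ddot K/24\ \ \mbox{for (II)}.
\eeq
The term $P$ is the analogue of the Takahashi--Imada correction \cite{TI}. The
functionals $K$ and $V$ vanish together with their gradients on the constants
of modulus one. Hence so do $\dot K$, $H_2$ and $H_4$.

\medskip\noindent{\bf The multi-soliton formula.}
We use Hirota's formula \cite{Hirota,AH} in the following form. Let
$\eta_j=2ix\cos\phi_j+2t\sin2\phi_j+\eta_j^0$ and, for $\iota=0,\pm1$,
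\beq\label{hirota}
f_\iota=\sum_{I\subset\{1,2,3\}}\ \prod_{j\in I}(-e^{2i\phi_j})^\iota e^{\eta_j}
\prod_{\substack{j,l\in I\\ j<l}}\Theta_{jl},\qquad
\Theta_{jl}=\frac{1-\cos(\phi_j-\phi_l)}{1+\cos(\phi_j+\phi_l)} .
\eeq
Then $q=f_1/f_0$ and $\tilde q=f_{-1}/f_0$ solve the complexified equation, in
which $\tilde q$ replaces $\bar q$, and $q\tilde q=1+\partial_x^2\log f_0$.
These identities are algebraic, so they hold for complex parameters.

\section{The radiation of the Akhmediev breather}

\subsection{Stable waves on the breather}

Put $y=kx$, $\tau=\sigma t$ and $D=\cosh\tau-s\cos y$. Fix $n\ge2$ and write
$M=n^2$, $\nu=\nu_n$, $\kappa=1/c^2$. Then $\nu^2s^2=M(Mc^2-1)$.

In (\ref{hirota}) take $\phi_1=\phi$, $\phi_2=\phi+\pi$ and
$e^{\eta_{1,2}}=-se^{\tau\pm iy}$. If $e^{\eta_3}=0$, then $f_0=2e^\tau D$ and
$q=e^{2i\phi}Q$. In particular $|Q|^2=1+\partial_x^2\log D$. Next take
$\cos\phi_3=nc$ and $\sin\phi_3=i\lambda_n$, which gives
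\[
\Theta_{13}=\frac{n-1}{n+1}e^{-2i\vartheta_n},\qquad
\Theta_{23}=\frac{n+1}{n-1}e^{-2i\vartheta_n}.
\]
Differentiate with respect to $e^{\eta_3^0}$ at zero, undo the constant gauge
rotation $e^{2i\phi}$, multiply by $-e^{2i\vartheta_n}/k_n^2$ and take the
even part. The result is a solution $\xi_n(t)$ of the complexified
linearization around $Q$. Its density variation is the even part of
$-F_{xx}/(k_n^2(M-1))$, where
\beq\label{F}
F=e^{iny+i\nu\tau}\left[M+1-\frac{2\,(Mc^2\cosh\tau+i\nu s^2\sinh\tau
-ins\sin y)}D\right].
\eeq
The bracket tends to $(M-1)e^{\mp2i\vartheta_n}$ as $t\to\pm\infty$. Since
$|\Theta_{j3}|\le3$ and $|e^{\pm2i\phi_3}|\le k_n^2$, the functions $\xi_n$
are bounded uniformly in $n,x,t$. With the same uniformity,
\beq\label{xi}
\xi_n(t)=e^{\mp2i\vartheta_n}\xi_n^0(t)+O(e^{-\sigma|t|}),\qquad
t\to\pm\infty ,
\eeq
in the gauge in which the corresponding limit of $Q$ equals $1$.

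\subsection{The emission amplitudes}

\begin{proposition}
For both symmetric schemes and all $n\ge2$,
\beq\label{In}
I_n:=\int_{-\infty}^{\infty}dH_2(Q(t))[\xi_n(t)]\,dt=-\frac{\sigma^2}{2k_n}C_n .
\eeq
Moreover $C_n>0$, and $C_n$ decays faster than any power of $n$.
\end{proposition}

\begin{proof}
Since $\xi_n$ solves the linearized equation, $d\ddot K(Q)[\xi_n]$ is the time
derivative of $d\dot K(Q)[\xi_n]$, which vanishes at $t=\pm\infty$. So only
$P$ contributes, and
\beq\label{In2}
I_n=-\frac1{\sigma k_n^2(M-1)}\int\av{WF_{xx}}\,d\tau,\qquad
W=-\tfrac13(\rho_x^2+2\rho\rho_{xx}),\quad\rho=|Q|^2 .
\eeq
All $x$-derivatives of $W$ are $O(e^{-|\tau|})$. Integration by parts in $x$
gives the rapid decay in $n$.

\smallskip\noindent{\it The integral in $x$.}
Define $\zeta>0$ by $\cosh\tau=s\cosh\zeta$. Put $\gamma=\coth\zeta$ and
$y=i(\zeta+2\chi)$, and let a prime denote $\partial_\chi$. Then
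$D=-2s\sinh\chi\sinh(\zeta+\chi)$ and $\partial_x^2=-c^2\partial_\chi^2$.
Hence $\rho=c^2R$, where
\[
R=\kappa+\sinh^{-2}\chi+\sinh^{-2}(\zeta+\chi)=\chi^{-2}+\sum_{j\ge0}R_j\chi^j ,
\]
\[
R_0=\gamma^2-\tfrac43+\kappa,\quad R_1=2\gamma-2\gamma^3,\quad
R_2=3\gamma^4-4\gamma^2+\tfrac{16}{15},\quad
R_3=-4\gamma^5+\tfrac{20}3\gamma^3-\tfrac83\gamma .
\]
With $\mathsf g=e^{-n\zeta}$ and $\beta=Mc^2\gamma+i\nu s^2\,d\zeta/d\tau$,
formula (\ref{F}) becomes
\[
F=e^{i\nu\tau}\mathsf g\,e^{-2n\chi}
\big[M+1+(n+\beta)\coth\chi+(n-\beta)\coth(\zeta+\chi)\big].
\]
Move the contour to $\Im y=+\infty$, where the integrand vanishes. The only
pole crossed is $\chi=0$, so
\[
\av{WF_{xx}}=\tfrac23c^8\mathop{\rm Res}_{\chi=0}\big[(R'^2+2RR'')F''\big].
\]
The function $(R'^2+2RR'')R'=(RR'^2)'$ has no residue. We may therefore remove
the pole of $F$ by subtracting a multiple of $\coth\chi+\coth(\zeta+\chi)$,
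whose second derivative is $-R'$. This replaces $F$ by
$e^{i\nu\tau}\mathsf g\,(G^0+\beta G^1)$, where
\begin{align*}
G^0&=(M+1)e^{-2n\chi}+n(e^{-2n\chi}-1)\big(\coth\chi+\coth(\zeta+\chi)\big),\\
G^1&=(e^{-2n\chi}-1)\coth\chi-(e^{-2n\chi}+1)\coth(\zeta+\chi).
\end{align*}
The principal part of $R'^2+2RR''$ is
$16\chi^{-6}+12R_0\chi^{-4}+8R_1\chi^{-3}+8R_2\chi^{-2}+12R_3\chi^{-1}$. So a
regular function $G=\sum G_j\chi^j$ gives the residue
\[
\mathcal S[G]=672G_7+240R_0G_5+96R_1G_4+48R_2G_3+24R_3G_2 .
\]
The Taylor coefficients of $\coth(\zeta+\chi)$ are
$\frac1{j!}((1-\gamma^2)\partial_\gamma)^j\gamma$. Inserting them, we get
\[
\mathcal S[G^1]=\tfrac{32}{15}(2\mathsf U_1+5\kappa\mathsf U_2),\qquad
\mathcal S[G^0]=\tfrac{32}{15}M(2\mathsf V_1+5\kappa\mathsf V_2),
\]
where the four polynomials in $\gamma$ have the following coefficients.
{\small
\[
\begin{array}{c|l|l}
 &\mathsf U_1&\mathsf V_1\\ \hline
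\gamma^8&630&0\\
\gamma^7&630n&-630\\
\gamma^6&630M-1755&-630n\\
\gamma^5&n(420M-1545)&1530-405M\\
\gamma^4&195M^2-1320M+1665&n(1320-195M)\\
\gamma^3&n(69M^2-735M+1206)&-75M^2+720M-1185\\
\gamma^2&19M^3-275M^2+796M-585&n(-24M^2+285M-801)\\
\gamma&n(4M^3-74M^2+316M-291)&-4M^3+80M^2-316M+285\\
1&M^4-16M^3+74M^2-104M+45&n(-3M^3+28M^2-92M+112)\\[4pt]
 &\mathsf U_2&\mathsf V_2\\ \hline
\gamma^6&45&0\\
\gamma^5&45n&-45\\
\gamma^4&45M-90&-45n\\
\gamma^3&n(30M-75)&75-30M\\
\gamma^2&15M^2-60M+51&n(60-15M)\\
\gamma&n(6M^2-30M+30)&-6M^2+30M-30\\
1&2M^3-10M^2+14M-6&n(-4M^2+14M-16)
\end{array}
\]}

\noindent{\it The integral in $t$.}
Let $\mathsf m=-\gamma\partial_\zeta$, so that
$\mathsf m(\gamma^j\mathsf g)=(j\gamma^{j+2}+n\gamma^{j+1}-j\gamma^j)\mathsf g$.
Comparing powers of $\gamma$, one finds, for $j=1,2$,
\[
n\mathsf U_j\mathsf g=\partial_\zeta\big(\mathsf b_j(\mathsf m)\mathsf g\big),
\qquad
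n\mathsf V_j\mathsf g=(\mathsf b_j+\mathsf d_j)(\mathsf m)\mathsf g ,
\]
with
\begin{align*}
\mathsf b_1(m)={}&-6m^4+(21-24M)m^3-(15M^2-42M+18)m^2\\
&-(4M^3-29M^2+22M)m-M^4+12M^3-30M^2+16M,\\
\mathsf d_1(m)={}&-36m^4+(111-27M)m^3-(9M^2-90M+93)m^2\\
&+(27M^2-111M)m-2M^4+16M^3-62M^2+96M,\\
\mathsf b_2(m)={}&-3m^3+(3-9M)m^2+(3M-6M^2)m-2M(M-1)^2,\\
\mathsf d_2(m)={}&-12m^3+(12-6M)m^2+12Mm-2M^3+10M^2-14M .
\end{align*}
For an exponentially decaying function $\varphi(\zeta)$, an integration by
parts gives
\[
\int e^{i\nu\tau}\beta\,\partial_\zeta\varphi\,d\tau
=M\int e^{i\nu\tau}\big(c^2(M-\mathsf m)-1\big)\varphi\,d\tau .
\]
Setting $\Psi_j(m)=(M-m)\mathsf b_j+\kappa\mathsf d_j$, we obtain
\beq\label{In3}
\int\av{WF_{xx}}\,d\tau=\tfrac{64}{45}\,nc^{10}
\int e^{i\nu\tau}(2\Psi_1+5\kappa\Psi_2)(\mathsf m)\,\mathsf g\,d\tau .
\eeq

Since $\cosh\tau\geq1>s$, we can expand
$\mathsf g=\sum_m\mathsf g_m\cosh^{-m}\tau$ over $m=n,n+2,\dots$, with
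$\mathsf g_n=(s/2)^n$. The operator $\mathsf m$ multiplies the term of index
$m$ by $m$. The equation $\partial_\zeta^2\mathsf g=M\mathsf g$ gives
$((m+2)^2-M)\mathsf g_{m+2}=s^2m(m+1)\mathsf g_m$. Together with
\[
\int e^{i\nu\tau}\cosh^{-m}\tau\,d\tau
=\frac{2^{m-1}}{(m-1)!}\left|\Gamma\Big(\frac{m+i\nu}2\Big)\right|^2 ,
\]
this shows that the integral of the term of index $m$ against $e^{i\nu\tau}$
is the number $e_m$ of (\ref{em}). So the integral on the right of (\ref{In3})
equals $J_n\EE[2\Psi_1+5\kappa\Psi_2]$, where $\EE$ is the average over $m$
with weights $e_m/J_n$.

Recursion (\ref{em}) can be written as
$((m+2)^2-M)e_{m+2}=[m^2-M-c^2(m^2-M^2)]e_m$. Multiplying by a polynomial
$\psi(m)$ and summing, we get
\[
\EE[(m^2-M^2)\psi(m)]=\kappa\,\EE[(m^2-M)(\psi(m)-\psi(m-2))].
\]
Write $X=X_n$, so that $\EE m=X-2\kappa$. The choices $\psi=1,m,m^2,m^3$ give
\begin{gather*}
\EE m^2=M^2,\qquad \EE m^3=M^2X-2\kappa M,\qquad
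\EE m^4=M^4+4\kappa M(M-1)(X-1),\\
\EE m^5=M^2\,\EE m^3+\kappa M(M-1)\big[6M^2+8-12X+24\kappa(X-1)\big].
\end{gather*}
Substitution yields
\begin{align*}
\EE\Psi_1&=M(M-1)^2\big[2(3M+8)(M-X)+5\kappa(9X-M-8)\big],\\
\EE\Psi_2&=2M(M-1)^2(X-M).
\end{align*}
Thus $\EE[2\Psi_1+5\kappa\Psi_2]=4\kappa M(M-1)^2\mathcal B_n$. By (\ref{In2})
and (\ref{In3}), $I_n=-\frac{16c^5}{45s}n(M-1)J_n\mathcal B_n$, which is
(\ref{In}).

\smallskip\noindent{\it Positivity.}
From $0\le\EE[m(m-M)^2]=2M^2(X-M)-2\kappa M(M+1)$ we get $X>M$. With respect
to the normalized weights $(m^2-M)e_m\ge0$, the variable $m$ has mean $X$ and
second moment $M^2+4\kappa(X-1)$. Hence $X^2-M^2\le4\kappa(X-1)$, and so
$c^2(X-M)<2(X-1)/M$. Since $M\geq4$,
\[
\mathcal B_n>20(X-1)-\frac{2(3M+8)}M(X-1)\ge10(X-1)>0. \qedhere
\]
\end{proof}

\section{The numerical recurrence}

We now prove the Theorem. The $m$th iterate of (III) is
$\sN^{-h/2}(\sN^{h/2}\sL^h\sN^{h/2})^m\sN^{h/2}$. So it suffices to study the
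symmetric schemes, allowing for (I) also the datum $\sN^{h/2}Q(-T)$, to which
we assign $p=1$. The final map $\sN^{-h/2}$ changes (\ref{profile}) by $O(h)$
and a small perturbation $v$ of the background by $O(h\|v\|_1)$. Both changes
are within the stated errors. Since $h^p\eps\le\mu^{5/4}$ and
$h^p\eps^2\le\mu^2$, in all cases
\beq\label{init}
q(0)=Q(-T)+O(h^p\eps),\qquad \av{|q(0)|^2}=1,\qquad
\tilde H(q(0))=\tfrac12\sigma^4\cE+O(\mu^{5/2}).
\eeq

We write $f=O_*(b)$ if $\|f\|_r\le C_{r,\eta}\,\mu^{-\eta}b$ for every $r$ and
every $\eta>0$, and similarly for numbers. As $h^2\le\mu\le2h^{1/2}$, this
notation absorbs powers of $\log(1/h)$. All times below are $O(\log(1/h))$.
The linear and nonlinear stages will be matched at
\[
\delta=\mu^{4/5}=e^{-\sigma\ell}.
\]

\subsection{Smoothness of the numerical solution}

High harmonics may be unstable in the SSFM \cite{WH}. The next lemma shows
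that they have no time to grow.

\begin{lemma}\label{smooth}
As long as $t=O(\log(1/h))$ and the iterates stay within $H^2$-distance
$\mu^{1/2}$ of the set $\{e^{i\alpha}Q_\pm(t'):\alpha,t'\in\mathbb R\}$, each
of their Sobolev norms is bounded uniformly in $h$.
\end{lemma}

\begin{proof}
The flow $\sL^t$ is an isometry. Along $\sN^t$, differentiate
$\dot q=2i(|q|^2-1)q$ in $x$, $r\ge3$ times. The terms containing
$\partial^rq$ or $\partial^r\bar q$ have $L^2$ norm at most
$K_0\|\partial^rq\|_0$, with $K_0$ independent of $r$. Every other term is
bounded by a multiple of $\|q\|_{r_1}\|q\|_{r_2+1}\|q\|_{r_3+1}$, where
$r_1+r_2+r_3=r$ and $r>r_1\ge r_2\ge r_3$. By interpolation between $H^2$ and
$H^r$, this product is $O(1+\|q\|_r^{(r-3)/(r-2)})$. The inequalities of Young
and Gronwall give $\|q(t)\|_r=O_r(e^{(K_0+1)t})=O_r(h^{-K_1})$, with $K_1$
independent of $r$.

The difference between $q(t)$ and a nearby breather is thus $O(\mu^{1/2})$ in
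$H^2$ and $O_{r'}(h^{-K_1})$ in every $H^{r'}$. Interpolation with $r'$ large
shows that it is bounded in any given $H^r$.
\end{proof}

While the lemma applies, we extend $q$ to continuous time. On each step we
take the Taylor polynomial of degree four of the flow of $H+h^2H_2$, and add a
term linear in time, of size $O(h^5)$, so as to reach the next iterate. Then,
in every $H^r$,
\beq\label{mod}
\dot q=\cX_H(q)+h^2\cX_{H_2}(q)+O(h^4).
\eeq
Over a full step the mass is conserved and $\tilde H$ changes by $O(h^7)$.
Inside a step both change by $O(h^5)$, by (\ref{mod}). Therefore
\beq\label{cons}
\av{|q(t)|^2}=1+O(\mu^{5/2}),\qquad
\tilde H(q(t))=\tfrac12\sigma^4\cE+O(\mu^{5/2}).
\eeq
By interpolation, a function which is bounded in all $H^r$ and is $O(\mu^b)$
in $H^2$ is $O_*(\mu^b)$. The bootstrap assumptions made below imply the
hypothesis of Lemma \ref{smooth}, so these facts may be used throughout.

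\subsection{The linearized flow around the breather}

Let $\cU(t,t')$ be the propagator of NLS linearized around $Q$. It preserves
$\Omega$. One solution is $Y=\partial_tQ=O(e^{-\sigma|t|})$. We fix a second
smooth solution $Z$ with $\Omega(Y,Z)=1$.

\begin{lemma}\label{prop}
In every $H^r$, we have $Z(t)=O(e^{\sigma|t|})$ and
\beq\label{dec}
\cU(t,t')g=\Omega(g,Z(t'))\,Y(t)-\Omega(g,Y(t'))\,Z(t)+\mathcal R(t,t')g,
\eeq
where $\|\mathcal R(t,t')\|\lesssim(1+|t|)(1+|t'|)$.
\end{lemma}

\begin{proof}
Let $r$ be any integer, possibly negative. We take $t\ge0$, the other case
being symmetric, and use the gauge in which $Q\to1$. The generator differs
from $\cL_0$ by an operator of norm $O(e^{-\sigma t})$ on $H^r$. Since
$\|e^{t\cL_0}\|\lesssim e^{\sigma t}$, Gronwall's inequality gives
$\|\cU(t,0)\|\lesssim e^{\sigma t}$. This bounds $Z$.

Let $w$ be a solution with $\Omega(Y,w)=0$. We have
$Y=-\sigma^2e^{-\sigma t}e^{-i\phi}\cos kx+O(e^{-2\sigma t})$ and
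$\Omega(e^{-i\phi}\cos kx,w)=2scA$, where $A$ is the growing component of $w$.
Hence $|A|\lesssim e^{-\sigma t}\|w\|_r$. Beyond a fixed time, $\|w\|_r$ is
therefore controlled by the other components of $w$. On these, $e^{t\cL_0}$
has norm $O(1+t)$, because $k_2>2$. So
\[
\|w(t)\|_r\lesssim(1+t)\Big(\|w(0)\|_r
+\int_0^te^{-\sigma t'}\|w(t')\|_r\,dt'\Big),
\]
and Gronwall's inequality gives $\|w(t)\|_r\lesssim(1+t)\|w(0)\|_r$.

Let $\Pi g=g-\Omega(g,Z(0))Y(0)+\Omega(g,Y(0))Z(0)$ be the $\Omega$-orthogonal
projector that annihilates $Y(0)$ and $Z(0)$. We have shown that
$\|\cU(t,0)\Pi\|\lesssim1+|t|$. Its $\Omega$-adjoint $\Pi\,\cU(0,t)$ obeys the
same bound, by the duality of $H^r$ and $H^{-r}$. Now (\ref{dec}) holds with
$\mathcal R(t,t')=\cU(t,0)\Pi\cdot\Pi\,\cU(0,t')$.
\end{proof}

In particular, $\|\cU(t,t')\|\lesssim\delta^{-1}$ for $|t|,|t'|\le\ell+O(1)$.
Gronwall's inequality alone would give $\delta^{-2}$, which is too weak for
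what follows.

\subsection{The nonlinear stage}

\begin{lemma}\label{nonlin}
Suppose that $q(t_0)=e^{i\alpha}[Q(t_0-T')+g]$ with $t_0\le T'$, and that
$d=e^{-\sigma(T'-t_0)}$ satisfies
\[
d\ge\delta/2,\qquad hd\le\mu,\qquad g=O_*(\mu\delta/d).
\]
Then there is $T''=T'+O_*(\mu^{1/5})$ such that
$w(t)=e^{-i\alpha}q(t)-Q(t-T'')$ is $O_*(\mu)$ for $t_0\le t\le t_1=T''+\ell$.
Moreover $\|w(t_0)\|_0\lesssim\|g\|_0$ and, uniformly in $n\geq2$,
\beq\label{emit}
\Omega\big(w(t),\xi_n(t-T'')\big)\Big|_{t_0}^{t_1}=h^2I_n+O_*(\mu^{3/2}).
\eeq
\end{lemma}

\begin{proof}
For $|\theta|\le1$ and $t'=t_0-T'+\theta$,
\[
\Omega\big(e^{-i\alpha}q(t_0)-Q(t'),Z(t')\big)
=-\theta+O(\theta^2)+O(\|g\|_0/d).
\]
By the intermediate value theorem this vanishes at some
$\theta=O(\|g\|_0/d)=O_*(\mu^{1/5})$. Put $T''=T'-\theta$, and shift time so
that $T''=0$. Then $w(t_0)=g+O(\|g\|_0)$ and $\Omega(w(t_0),Z(t_0))=0$.

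Assume that $\|w\|_2\le\mu^{19/20}$ up to some time $t\le t_1$. By
(\ref{mod}),
\[
w(t)=\cU(t,t_0)w(t_0)+\int_{t_0}^t\cU(t,t')
\big[h^2\cX_{H_2}(Q(t'))+f(t')\big]dt' ,
\]
where $\|f\|_r\lesssim\|w\|_{r'}^2+h^2\|w\|_{r'}+h^4$ for some $r'=r'(r)$. We
estimate the three contributions with (\ref{dec}).

The initial term has no $Y$ part. Its $Z$ part is
$O_*(\mu\delta/d)\cdot d\cdot\delta^{-1}=O_*(\mu)$, and its $\mathcal R$ part
is $O_*(\mu)$.

Since $\cX_{H_2}(Q(t'))=O(e^{-\sigma|t'|})$, the $Y$ and $\mathcal R$ parts of
the second term are $O_*(h^2)$. Since
$\Omega(\cX_{H_2}(Q),Y)=\frac d{dt}H_2(Q)$, its $Z$ part is
\[
-h^2\big[H_2(Q(t))-H_2(Q(t_0))\big]Z(t)=O(h^2+h^2d^2/\delta)=O(\mu).
\]

Finally $f=O_*(\mu^{19/10})$, so the third term is
$O_*(\mu^{19/10}/\delta)=O_*(\mu^{11/10})$.

Thus $w=O_*(\mu)$. This improves the assumption, which therefore holds up to
$t_1$. It follows that $f=O_*(\mu^2)$ and
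\[
\frac d{dt}\Omega(w,\xi_n)=h^2dH_2(Q)[\xi_n]+O_*(\mu^2).
\]
Integration gives (\ref{emit}), because the omitted tails of $h^2I_n$ are
$O(h^2d)=O(\mu^{3/2})$.
\end{proof}

\subsection{The linear stage}

\begin{lemma}\label{lin}
Suppose that $q=e^{i\alpha}(1+v)$ and
$v(t_1)=(Ae^{i\phi}+Be^{-i\phi})\cos kx+v_c$, where $v_c=O_*(\mu)$ has no
first harmonic. Suppose also that
\[
\mu^{6/5}\lesssim|A|\le\sigma\delta,\qquad B=O(\delta),\qquad AB=O(\mu\delta).
\]
Define $t_2$ by $|A|e^{\sigma(t_2-t_1)}=\sigma\delta$. Then
\[
v(t)=e^{(t-t_1)\cL_0}v(t_1)+O_*(\mu^{6/5}),\qquad t_1\le t\le t_2 .
\]
In particular
$v(t_2)=(\mathrm{sign}\,A)\,\sigma\delta e^{i\phi}\cos kx+O_*(\mu)$.
\end{lemma}

\begin{proof}
On this interval $\|e^{(t-t')\cL_0}\|\lesssim\mu^{-2/5}$, and the linear
solution is $O(\delta)$. As long as $\|v\|_2\le\mu^{3/4}$, equation
(\ref{mod}) gives $\dot v-\cL_0v=O_*(\mu^{3/2})$. So $v$ differs from the
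linear solution by $O_*(\mu^{11/10})$, and $v=O(\delta)$ up to $t_2$. Then
$\dot v-\cL_0v=O(\delta^2)$, and the difference is
$O_*(\delta^2\mu^{-2/5})=O_*(\mu^{6/5})$.
\end{proof}

By (\ref{tails}), the state at $t_2$ satisfies the hypotheses of Lemma
\ref{nonlin} with $d=\delta$ and $T'=t_2+\ell$. If $A<0$, one first translates
by $L/2$, which exchanges $Q_\pm$ and multiplies $z_n$ by $(-1)^n$.

\subsection{Matching the stages}

{\it The first appearance.} If $\eps\ge\delta/2$, Lemma \ref{nonlin} applies
at $t_0=0$ with $d=\eps$, because $h^p\eps\le\mu^2/\eps$. If $\eps<\delta/2$,
we first apply Lemma \ref{lin}. This is allowed because
$A=\sigma\eps(1+O(\mu^{1/2}))$ with $\eps\ge\mu/2$, and all other components
of $v(0)$ are $O(\mu^{5/4})$. In both cases $T_1=T+O_*(\mu^{1/5})$, and the
lower boundary term in (\ref{emit}) is $O_*(\mu^{6/5})$.

\smallskip\noindent
{\it The stable modes.} Suppose that $j$ appearances have been constructed,
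$T_l$ being the time $T''$ of Lemma \ref{nonlin}. Let $z_n^{(l)}$ be the value
of $z_n$ at time $T_l+\ell$, and put $z_n^{(0)}=0$. During a linear stage
$z_n$ changes by $O_*(\mu^{6/5})$. At the matching times the stable harmonics
of the breather itself are $O(\delta^2)$. Hence (\ref{xi}) and (\ref{emit})
give
\[
e^{-2i\vartheta_n}z_n^{(l)}=e^{2i\vartheta_n}z_n^{(l-1)}
+h^2\varsigma_l^ne^{i\omega_nT_l}I_n+O_*(\mu^{6/5}).
\]
It follows that $|z_n^{(j)}|=h^2|I_nS_{n,j}|+O_*(\mu^{6/5})$, uniformly in
$n$. Both $\sum k_n^2|z_n^{(j)}|$ and $h^2\sum k_n^2|I_n|$ are $O_*(\mu)$, so
the errors in the squares can be summed. By (\ref{Hn}) and (\ref{In}),
\beq\label{rad}
\sum_{n\ge2}\Big|H^{(n)}-\tfrac12\sigma^4h^4C_n^2|S_{n,j}|^2\Big|
=O_*(\mu^{11/5})\qquad\mbox{at }t_1=T_j+\ell .
\eeq

\noindent
{\it The unstable mode.} At $t_1$ we have $q=e^{i(4j-2)\phi}(1+v)$, with
$v=\varsigma_j\sigma\delta e^{-i\phi}\cos kx+O_*(\mu)$. This determines $B$.
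The component $A$ is hidden in the error term, and we recover it from the
conservation laws (\ref{cons}). The mass gives $a_0=O(\delta^2)$. The cubic
term in (\ref{Hquad}) and the difference $\tilde H-H=O(h^2\delta^2)$ are both
$O(\mu^{12/5})$. Hence
\[
-\tfrac12\sigma^2AB+\sum_{n\ge2}H^{(n)}=\tfrac12\sigma^4\cE+O(\mu^{12/5}).
\]
With (\ref{rad}), this says that
\beq\label{ABL}
AB=\sigma^2\Lambda_j+O_*(\mu^{11/5}).
\eeq
Since $a\mu^2\le|\Lambda_j|\lesssim\mu^2$, we get
$A=\varsigma_j\sigma\Lambda_j\delta^{-1}(1+O_*(\mu^{1/5}))$. So Lemma
\ref{lin} applies, and then Lemma \ref{nonlin}. They produce the next
appearance, with $\varsigma_{j+1}=\mathrm{sign}\,A$ and
\[
T_{j+1}-T_j=2\ell+\frac1\sigma\log\frac{\sigma\delta}{|A|}+O_*(\mu^{1/5})
=\frac1\sigma\log\frac1{|\Lambda_j|}+O_*(\mu^{1/5}).
\]
This proves (\ref{map}) by induction. The error in (\ref{profile}) is
$O_*(\mu)$ in the nonlinear stages and $O(\delta)$ in the linear ones.

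At the midpoint between two appearances, Lemma \ref{lin} gives $v=O_*(\mu)$.
The linear flow conserves each $H^{(n)}$, so these quantities differ from
their values at $t_1$ by $O_*(\mu^{11/5})$. Now (\ref{gapH}), (\ref{rad}) and
(\ref{ABL}) give (\ref{gaps}).

\subsection{Effect of the spatial grid}\label{grid}

With $x$ continuous the scheme commutes with translations, so the above holds
for any $x_0$. On the grid, the datum and each nonlinear step are followed by
trigonometric interpolation. We compare the two computations in the Wiener
norm, the sum of the moduli of the Fourier coefficients.

In this norm $\sL^h$ and the interpolation have norm one, and $\sN^h$ has
Lipschitz constant $1+O(h)$ on bounded sets. By Lemma \ref{smooth},
interpolating the solution with continuous $x$ makes an error $O_r(N_x^{-r})$
per step, for every $r$. After a time $O(\log(1/h))$ the two computations
therefore differ by $O_r(h^{-K_2}N_x^{-r})$, with $K_2$ independent of $r$.
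Since $N_x\ge h^{-a}$, this is $O(h^{10})$ for large $r$. It affects neither
(\ref{profile}) nor (\ref{gaps}), and the Theorem is proved. \hfill$\square$

\section{Comparison with the published experiments}

We have run no simulations. The experimental values below are the quadruple
precision results of \cite{GS}, for $L=6$ and $T=5.8738$. Here
$\sigma=1.78435$ and $\eps=2.807\cdot10^{-5}$. The theoretical values were
obtained by summing (\ref{em}) by hand and dropping the error terms of the
Theorem. They are a check of the formulas and play no role in the proof.

\subsection{Effect of the step size}

For $L=6$ the first stable modes give:
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}\hline
$n$&$J_n$&$X_n$&$C_n$&$\omega_n$&$4\vartheta_n$\\ \hline
2&$0.4328$&10.487&10.47&1.30205&0.7218\\
3&$2.870\cdot10^{-2}$&14.988&5.63&7.61122&1.7704\\
4&$1.403\cdot10^{-3}$&21.77&1.29&15.4168&1.9805\\
5&$4.11\cdot10^{-5}$&30.67&0.13&25.337&2.066\\ \hline
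\end{tabular}
\end{center}
Thus $C_*\approx11.96$. As $h=1/(10N)$, the constant in (\ref{emp}) is
$C_*/100\approx0.1196$. The measured values lie between $0.119$ and $0.128$.
For scheme (I), formula (\ref{map}) gives:
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}\hline
$N$&158&500&1581&5000&15810\\ \hline
$T_2-T_1$, experiment \cite{GS}&13.7&16.3&18.9&21.4&24.0\\
$T_2-T_1$, formula (\ref{map})&13.73&16.31&18.89&21.47&24.04\\ \hline
\end{tabular}
\end{center}
The unstable gap in (\ref{law}) has length $22.3\,h^2$. The first stable gap
has length $53.6\,h^2$, more than twice as much.

\subsection{Effect of the accumulated radiation}

For $N=158$ the term $\cE$ is negligible. Iterating (\ref{Lambda}) and
(\ref{map}) gives $\Lambda_2/\Lambda_1\approx1.53$ and
$\Lambda_3/\Lambda_1\approx0.65$. The figure captions of \cite{GS} record the
consecutive recurrence times of two runs:
\begin{center}
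\begin{tabular}{|c|c|c|}\hline
$N$&experiment \cite{GS}&formula (\ref{map}), scheme (I)\\ \hline
158&13.73,\ 13.49,\ 13.97&13.73,\ 13.49,\ 13.97\\
15810&24.0,\ 23.4&24.04,\ 23.39\\ \hline
\end{tabular}
\end{center}
In the genus 2 model the times within a run are equal. Their observed
variation is accounted for by the interference of successive emissions.

\subsection{Effect of the datum and of the splitting}

By (\ref{tails}), $K\simeq2c^2\sigma^2e^{2\sigma t}$ and
$P\simeq\frac83c^4\sigma^2e^{2\sigma t}$ as $t\to-\infty$. So, up to
$O(h^p\eps^3)$, the schemes (I), (II), (III) have respectively
\[
\cE=\quad\frac{c^2(1-4s^2)}{3s^2}\,h^2\eps^2,\qquad
\frac{c^2(1+2s^2)}{3s^2}\,h^2\eps^2,\qquad \frac cs\,h\eps^2 .
\]
For $L=6$ the coefficients are $-0.24$, $0.31$ and $0.61$, while
$C_*^2\approx143$. For the symmetric schemes the two terms of $\Lambda_1$ have
equal size only at $h\approx0.04\,\eps$ to $0.05\,\eps$. This means $N$ around
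$8\cdot10^4$, beyond the range explored in \cite{GS}. Past this point scheme
(I) keeps the maxima in place, whereas scheme (II) shifts them by $L/2$ at
each return.

The paper \cite{GS} mentions both the symmetric and the asymmetric method, and
spells out the latter. Its data agree with the symmetric one: at $N=15810$,
scheme (III) would give $T_2-T_1\approx18.7$ and a shift of $L/2$.

\section{Conclusions}

The SSFM conserves a modified energy to high accuracy. Each appearance of the
Akhmediev breather sends waves of amplitude $h^2$ into the stable modes, whose
energy is positive. If the datum has negligible modified energy, the unstable
mode is left with a negative energy of order $h^4$. The size of this energy
gives the law (\ref{law}) found empirically in \cite{GS}, and its sign
explains why the gap is vertical. The same balance gives the map (\ref{map})
for the later appearances, which replaces the exact recurrence of the genus 2
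model.

The Theorem covers one unstable mode, exact arithmetic and any fixed number of
appearances. It does not describe a return at which $\Lambda_j$ is
accidentally much smaller than $\mu^2$. We have not tried to optimize the
error exponents, and the published data agree with the leading terms much
better than these exponents would suggest.

\end{document}
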